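\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\BR}{\mathbb R}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Mollified data and the reduced measure]{Semilinear elliptic equations with mollified measure data and a formula for the reduced measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a complete answer to a question of Brezis, Marcus and Ponce. Let $g$ be any continuous non-decreasing function, $\mu$ any bounded signed measure on a smooth bounded domain, and $(\rho_n)$ any sequence of mollifiers. We prove that the solutions of the Dirichlet problems for $-\Delta u+g(u)=\rho_n\ast\mu$ converge to the solution whose datum is the reduced measure $\mu^*$. No convexity, growth or symmetry assumption is made. We also obtain an explicit pointwise formula for $\mu^*$, valid for every such $g$. For nonlinearities that depend on the space variable, we determine exactly which sequences of mollifiers always give this convergence. All radial ones do.
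\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Fix a smooth bounded domain $D\subset\BR^d$, $d\ge2$, a bounded signed Borel measure $\mu$ on $D$, and a Carath\'eodory function $f:D\times\BR\to\BR$ such that
\begin{enumerate}
\item[(H)] $t\mapsto f(x,t)$ is non-increasing, and $f(\cdot,t)\in L^1(D)$ for each $t\in\BR$.
\end{enumerate}
We study the problem
\begin{equation}
\label{eq1.1}
-\Delta u=f(\cdot,u)+\mu\quad\text{in }D,\qquad u=0\quad\text{on }\partial D.
\end{equation}
We call $f$ \emph{autonomous} if $f(x,t)=-g(t)$, where $g:\BR\to\BR$ is continuous and non-decreasing.

It has been known since the work of B\'enilan and Brezis \cite{BB} that \eqref{eq1.1} can fail to be solvable. The measures for which it is solvable are called \emph{good}, and they form a set $\GG(f)$. Brezis, Marcus and Ponce \cite{BMP1,BMP} showed, for autonomous $f$ satisfying
\begin{enumerate}
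\item[(B)] $f(\cdot,t)=0$ for $t\le0$,
\end{enumerate}
that there is a largest good measure $\mu^*\le\mu$, the \emph{reduced measure}. It is also the good measure nearest to $\mu$ in total variation. A nearest good measure $\Pi_f(\mu)$ exists under (H) alone (see \cite{K:arx} and Lemma \ref{lm2.4}). We write $u^\pi$ for the solution of \eqref{eq1.1} with datum $\Pi_f(\mu)$.

By a \emph{sequence of mollifiers} we mean any sequence of bounded measurable functions $\rho_n\ge0$ on $\BR^d$ such that $\int\rho_n=1$ and $\rho_n=0$ outside $B(0,\ep_n)$, where $0<\ep_n\le 1$ and $\ep_n\to0$. The problems
\begin{equation}
\label{eq1.2}
-\Delta u_n=f(\cdot,u_n)+\rho_n\ast\mu\quad\text{in }D,\qquad u_n=0\quad\text{on }\partial D
\end{equation}
are always solvable. It is proved in \cite[Theorem 4.11]{BMP} that $u_n\to u^\pi$ in $L^1(D)$ if $f=-g$ satisfies (B) and $g$ is convex, and it is asked there whether convexity can be dropped. The convolution structure matters here, since other weak approximations of $\mu$ may lead to other limits \cite{MP}.

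The best result we know of is due to Klimsiak \cite{K}. He considers radial mollifiers $\rho_n(x)=cn^dj(n|x|)$ and proves that $u_n\to u^\pi$ in $L^1(D)$ under (H) and the additional hypothesis
\begin{enumerate}
\item[(UI)] $(f(\cdot,\rho_n\ast w))_{n\ge1}$ is uniformly integrable whenever $w\in W^{1,q}_0(D)$, $1\le q<d/(d-1)$, has constant sign and $f(\cdot,w)\in L^1(D)$.
\end{enumerate}
He verifies (UI) for functions $g$ that are comparable at infinity with a convex function.

In this paper we remove these restrictions. The conclusion we obtain is
\begin{equation}
\label{eq1.3}
\begin{gathered}
u_n\to u^\pi\quad\text{in }W^{1,q}_0(D)\ \text{ for } 1\le q<d/(d-1),\\
\|f(\cdot,u_n)-f(\cdot,u^\pi)\|_{L^1(D)}\to\|\mu-\Pi_f(\mu)\|_\upsilon,
\end{gathered}
\end{equation}
where $\|\cdot\|_\upsilon$ is the total variation norm. Theorem \ref{th4.2} states that \eqref{eq1.3} holds for \emph{every} autonomous $f$, \emph{every} $\mu$ and \emph{every} sequence of mollifiers. This answers the question of \cite{BMP} in full.

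When $f$ depends on $x$, the shape of the mollifiers becomes relevant. For $\delta>0$ and $\rho$ vanishing outside $B(0,\delta)$, put
\[
J_\delta(\rho):=\sup\Big\{\int\phi\,\rho\,dx-\phi(0):\ \phi:B(0,\delta)\to[0,1]\text{ continuous and superharmonic}\Big\}.
\]
Theorem \ref{th4.3} states that \eqref{eq1.3} holds for all $f$ satisfying (H) and all $\mu$ \emph{if and only if}
\begin{enumerate}
\item[(J)] $\lim_{n\to\infty}J_\delta(\rho_n)=0$ for every $\delta>0$.
\end{enumerate}
Radial mollifiers satisfy (J), so (UI) can be deleted from the main theorem of \cite{K}. Mollifiers of the form $n^d\rho(nx)$ always satisfy (J) when $d=2$, but need not when $d\ge3$ (Example \ref{ex4.4}).

We also compute the limit explicitly in the autonomous case. Let $\kappa_d$ be the area of the unit sphere and $R:=2+\operatorname{diam}D$. For $\mu\ge0$, $\mu\neq0$ and $y\in D$, set
\begin{equation}
\label{eq1.4}
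m_\mu(y,r):=\frac1{\kappa_d}\int_r^R\frac{\mu(B(y,t))}{t^{d-1}}\,dt,\qquad
I_\mu(y,s):=\int_0^1\frac{g(s\,m_\mu(y,r))}{m_\mu(y,r)}\,r\,dr.
\end{equation}
Theorem \ref{th4.1} states that
\begin{equation}
\label{eq1.5}
\mu^*=\theta^g_\mu\cdot\mu,\qquad\text{where}\quad\theta^g_\mu(y):=\sup\{s\in[0,1]:I_\mu(y,s)<\infty\}.
\end{equation}
Good measures were previously described for powers by Baras and Pierre \cite{BaP}, for $e^t-1$ in the plane by V\'azquez \cite{Va}, and for convex $g$ under $\Delta_2$-conditions by Marcus \cite{Ma}. For $e^t-1$ and $d\ge3$, see the results of Bartolucci, Leoni, Orsina and Ponce \cite{BLOP} and of V\'eron \cite{Ve}. The problem of finding an explicit formula for $\mu^*$ for exponential nonlinearities was raised in \cite{BMP}, and Example \ref{ex4.5} gives one. We do not give a formula for non-autonomous $f$.

As in \cite{K}, the proof begins with a reduction to positive good measures. The next step in \cite{K} is to approximate such a measure by measures $\nu$ with $f(\cdot,G_D\nu)\in L^1(D)$, where $G_D$ is the Green operator. Those approximations need not be positive. We proceed differently. Under (J) we construct a lower barrier for $u_n$ directly from the solution $u$; for radial mollifiers it is $u+G_D(\rho_n\ast\mu-\mu)$. For arbitrary mollifiers the main tool is Proposition \ref{pr3.6}, a bound for $\int(U-t)^+$, where $U$ is the Newtonian potential of a positive measure. This bound survives any convolution, because $(\cdot-t)^+$ is convex even when $g$ is not. It is in the spirit of the Hedberg--Wolff inequality \cite{HW}, and its proof uses an iteration of the kind familiar from growth lemmas \cite{La}. Its essential feature is that the level $t$ is changed only by a factor arbitrarily close to $1$, so that no growth condition on $g$ is needed.

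\section{Notation and basic notions}
\label{sec2}

The space of bounded signed Borel measures on $D$ is $\MM_b(D)$, and $\MM_b^+(D)$ is its positive cone. Weak$^*$ convergence refers to duality with $C_0(D)$. Measures on $D$ are extended by zero to $\BR^d$, and $\rho_n\ast\mu$ is restricted to $D$ when it serves as a datum. Thus $\|\rho_n\ast\mu\|_\upsilon\le\|\mu\|_\upsilon$ and $\rho_n\ast\mu\to\mu$ weakly$^*$. We write $B(y,r)$ and $S(y,r)$ for open balls and spheres, $\fint$ for averages, and $\|\cdot\|_1$ for the norm of $L^1(D)$. We abbreviate $f(\cdot,u)$ to $f(u)$, and we put $\tilde f(x,t):=-f(x,-t)$ and $\tilde g(t):=-g(-t)$. Condition (H) is assumed throughout.

\subsection{Solutions and basic estimates}

Let $G_D(x,y)$ be the Green function of $D$, and let $G_D\nu:=\int_DG_D(\cdot,y)\,\nu(dy)$.

\begin{definition}
We say that $u\in L^1(D)$ solves \eqref{eq1.1} if $f(u)\in L^1(D)$ and $u=G_D(f(u)+\mu)$ a.e.
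\end{definition}

This is equivalent to the weak formulation used in \cite{BMP,K}. We need the following standard facts. For (i) and (ii) see \cite[Appendix 4.B]{BMP} and \cite{Ponce}; for (iii) see \cite{BS} and \cite[Theorem 4.7]{KR}.

\begin{proposition}
\label{pr2.2}
\begin{enumerate}[\rm(i)]
\item For $\nu\in\MM_b(D)$, the function $G_D\nu$ is the only $z\in W^{1,1}_0(D)$ with $-\Delta z=\nu$ in the sense of distributions. If $\nu_n\to\nu$ weakly$^*$, then $G_D\nu_n\to G_D\nu$ in $W_0^{1,q}(D)$ for $1\le q<d/(d-1)$.
\item Let $z=G_D(\nu-h)$ with $\nu\in\MM_b(D)$ and $h\in L^1(D)$. Then $\int_{\{z>0\}}h\le\|\nu^+\|_\upsilon$. If $\nu\le0$ and $h\ge0$ a.e.\ on $\{z\ge0\}$, then $z\le0$ a.e.
\item $L^1(D)\subset\GG(f)$.
\end{enumerate}
\end{proposition}

Applying (ii) to the difference of two solutions shows that each $\mu\in\GG(f)$ has only one solution, denoted by $u[\mu]$, and that for $\mu_1,\mu_2\in\GG(f)$,
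\begin{gather}
\label{eq2.1}
\mu_1\le\mu_2\quad\Longrightarrow\quad u[\mu_1]\le u[\mu_2],\\
\label{eq2.2}
\|f(u[\mu_1])-f(u[\mu_2])\|_1\le\|\mu_1-\mu_2\|_\upsilon.
\end{gather}

\subsection{Good measures and the projection}

The next two lemmas are essentially known \cite{BMP,K:CVPDE,K:arx}. We include short proofs in the form we need. The cut-off argument in (iii) follows the proof of \cite[Theorem 4.6$'$]{BMP}.

\begin{lemma}
\label{lm2.3}
\begin{enumerate}[\rm(i)]
\item $\GG(f)$ is closed in $(\MM_b(D),\|\cdot\|_\upsilon)$.
\item If $v\in W^{1,1}_0(D)$, $f(v)\in L^1(D)$ and $-\Delta v=\mu+h$ with $h\in L^1(D)$, then $\mu\in\GG(f)$.
\item If $\nu_1,\nu_2\in\GG(f)$ and $a:D\to[0,1]$ is Borel, then $a\nu_1+(1-a)\nu_2\in\GG(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mu_k\in\GG(f)$ converge to $\mu$. By \eqref{eq2.2}, $f(u[\mu_k])$ converges in $L^1(D)$. Hence so does $u[\mu_k]$, and its limit solves \eqref{eq1.1}.

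(ii) Let $0<s<1$ and $\hat f(x,t):=f(x,sv(x)+t)$. Since $sv+t$ lies between $v$ and $t/(1-s)$, the function $\hat f$ satisfies (H). By Proposition \ref{pr2.2}(iii) there is $z$ with $z=G_D(\hat f(z)-sh)$. Then $sv+z$ solves \eqref{eq1.1} with datum $s\mu$. Let $s\to1$ and use (i).

(iii) Suppose first that $a\in C_c^\infty(D)$. The function $v:=a\,u[\nu_1]+(1-a)u[\nu_2]$ lies between $u[\nu_1]$ and $u[\nu_2]$, so $f(v)\in L^1(D)$. By the product rule, $-\Delta v$ differs from $a\nu_1+(1-a)\nu_2$ by an integrable function, so (ii) applies. In general, approximate $a$ in $L^1(|\nu_1|+|\nu_2|)$ and use (i).
\end{proof}

By (ii), the set $\GG(f)$ does not change when a constant is added to $f$.

\begin{lemma}
\label{lm2.4}
For every $\mu\in\MM_b(D)$ there is a Borel function $\theta:D\to[0,1]$ such that, for Borel $a:D\to[0,1]$, we have $a\mu\in\GG(f)$ if and only if $a\le\theta$ $|\mu|$-a.e. The measure $\Pi_f(\mu):=\theta\mu$ is the unique point of $\GG(f)$ nearest to $\mu$.
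\end{lemma}

\begin{proof}
The family of those $a$ for which $a\mu\in\GG(f)$ contains $0$. By Lemma \ref{lm2.3}, it is stable under maxima, under increasing limits, and under passing to smaller non-negative functions. So it has an element $\theta$ maximizing $\int a\,d|\mu|$, and this $\theta$ has the first property.

Let $\nu\in\GG(f)$. Write $\nu=k\mu+\nu_s$ with $\nu_s\perp\mu$, and put $a:=\min\{k^+,1\}$. Then $a\mu=\varphi\nu$ for a Borel function $0\le\varphi\le1$, so $a\mu\in\GG(f)$ and $a\le\theta$. Therefore
\[
\|\mu-\nu\|_\upsilon=\int|1-k|\,d|\mu|+\|\nu_s\|_\upsilon\ge\int(1-a)\,d|\mu|\ge\int(1-\theta)\,d|\mu|,
\]
and equality throughout forces $\nu_s=0$ and $k=a=\theta$ $|\mu|$-a.e.
\end{proof}

By Lemma \ref{lm2.3}(iii), $\nu$ is good if and only if both $\nu^+$ and $-\nu^-$ are good. Also, $\nu\in\GG(f)$ if and only if $-\nu\in\GG(\tilde f)$. Consequently
\begin{equation}
\label{eq2.3}
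\Pi_f(\mu)=\Pi_f(\mu^+)-\Pi_{\tilde f}(\mu^-),
\end{equation}
and for $\mu\ge0$ the measure $\Pi_f(\mu)$ is the largest good measure below $\mu$, that is, $\mu^*$.

\section{Preparatory results}
\label{sec3}

We fix a sequence of mollifiers $(\rho_n)$.

\subsection{Reduction to good measures of constant sign}

We call $\lambda\in\GG(f)$ \emph{stable} if $f(u[\rho_n\ast\lambda])\to f(u[\lambda])$ in $L^1(D)$. By \eqref{eq2.2}, the stable measures form a closed subset of $\MM_b(D)$. Moreover, $\lambda\in\GG(f)$ is stable as soon as $(f(u[\rho_n\ast\lambda]))$ is uniformly integrable. Indeed, by Proposition \ref{pr2.2}(i), every subsequence of $(u[\rho_n\ast\lambda])$ has a further subsequence that converges a.e.\ and in $L^1(D)$. Vitali's theorem then gives convergence of the nonlinear terms and identifies the limit as $u[\lambda]$.

\begin{proposition}
\label{pr3.1}
If every good measure of constant sign is stable, then \eqref{eq1.3} holds for every $\mu\in\MM_b(D)$.
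\end{proposition}

\begin{proof}
Put $\lambda:=\Pi_f(\mu)$. The measures $\lambda^+$ and $-\lambda^-$ are good, hence stable. By \eqref{eq2.1},
\[
u[-\rho_n\ast\lambda^-]\le u[\rho_n\ast\lambda]\le u[\rho_n\ast\lambda^+].
\]
Thus $(f(u[\rho_n\ast\lambda]))$ is uniformly integrable, and $\lambda$ is stable. Now \eqref{eq2.2} gives
\begin{equation}
\label{eq3.1}
\limsup_{n\to\infty}\|f(u_n)-f(u^\pi)\|_1\le\|\mu-\lambda\|_\upsilon.
\end{equation}
In particular, $(f(u_n))$ is bounded in $L^1(D)$. From any subsequence we can therefore extract a further one along which $u_n\to u$ a.e.\ and in $W^{1,q}_0(D)$, with $f(u)\in L^1(D)$ by Fatou's lemma, and along which $f(u_n)-f(u)\to\tau$ weakly$^*$ for some $\tau\in\MM_b(D)$. Then $\mu+\tau\in\GG(f)$ and $u=u[\mu+\tau]$. By dominated convergence,
\[
\|f(u_n)-f(u^\pi)\|_1-\|f(u_n)-f(u)\|_1\to\|f(u)-f(u^\pi)\|_1\ge0.
\]
Together with \eqref{eq3.1}, this yields
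\[
\|\tau\|_\upsilon\le\liminf\|f(u_n)-f(u)\|_1\le\limsup\|f(u_n)-f(u)\|_1\le\|\mu-\lambda\|_\upsilon.
\]
The nearest good measure is unique, so $\mu+\tau=\lambda$. Hence $u=u^\pi$, and all the inequalities in the last display are equalities. This proves \eqref{eq1.3}.
\end{proof}

\subsection{Condition (J)}

\begin{proposition}
\label{pr3.2}
If {\rm(J)} holds, then every $\lambda\in\GG(f)$ with $\lambda\ge0$ is stable.
\end{proposition}

\begin{proof}
Restrictions of $\lambda$ are good, and the set of stable measures is closed. So we may assume that $\lambda\ne0$ has compact support $K\subset D$. Let $\delta:=\operatorname{dist}(K,\partial D)$, and consider only those $n$ for which $\ep_n<\delta$. Put $\lambda_n:=\rho_n\ast\lambda$ and $j_n:=J_\delta(\rho_n)\|\lambda\|_\upsilon$. Then $j_n\to0$.

\emph{Step 1}. We show that there is $\sigma_n\in\MM_b^+(D)$ such that
\begin{equation}
\label{eq3.2}
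\|\sigma_n\|_\upsilon\le j_n,\qquad G_D(\lambda_n-\lambda)\le G_D\sigma_n\quad\text{a.e.}
\end{equation}
Let $\mathcal K$ be the set of $v\in L^1(D)$ such that $v\le G_D\sigma$ a.e.\ for some $\sigma\in\MM_b^+(D)$ with $\|\sigma\|_\upsilon\le j_n$. This set is convex, and it is closed by weak$^*$ compactness and Proposition \ref{pr2.2}(i). Suppose that $v_0:=G_D(\lambda_n-\lambda)\notin\mathcal K$. By the Hahn--Banach theorem there is $\xi\in L^\infty(D)$ with
\[
\int_Dv_0\,\xi>\sup_{v\in\mathcal K}\int_Dv\,\xi.
\]
Since $\mathcal K$ contains all non-positive integrable functions, $\xi\ge0$. Thus $\phi:=G_D\xi$ is bounded, continuous, non-negative and superharmonic. Taking for $\sigma$ a point mass, we see that the supremum is at least $j_n\|\phi\|_\infty$. On the other hand,
\[
\int_Dv_0\,\xi=\int_K\Big(\int\phi(y+z)\rho_n(z)\,dz-\phi(y)\Big)\lambda(dy)\le j_n\|\phi\|_\infty.
\]
This contradiction proves \eqref{eq3.2}.

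\emph{Step 2}. Write $u:=u[\lambda]$, $u_n:=u[\lambda_n]$ and
\[
w_n:=u+G_D(\lambda_n-\lambda-\sigma_n).
\]
By \eqref{eq3.2}, $w_n\le u$ and $w_n\to u$ in $L^1(D)$. Moreover,
\begin{equation}
\label{eq3.3}
w_n-u_n=G_D\big(-\sigma_n-(f(u_n)-f(u))\big).
\end{equation}
On $\{w_n\ge u_n\}$ we have $u_n\le u$, and so $f(u_n)-f(u)\ge0$. By Proposition \ref{pr2.2}(ii), $w_n\le u_n$. It follows that $\min\{u_n,u\}\to u$ in $L^1(D)$. Since $u[0]\le\min\{u_n,u\}\le u$, dominated convergence gives
\begin{equation}
\label{eq3.4}
(f(u_n)-f(u))^+=f(\min\{u_n,u\})-f(u)\to0\quad\text{in }L^1(D).
\end{equation}

\emph{Step 3}. By \eqref{eq3.3} and Proposition \ref{pr2.2}(ii), applied to $u_n-w_n$,
\[
\int_{\{u_n>w_n\}}(f(u)-f(u_n))\le j_n.
\]
The function $(f(u)-f(u_n))^+$ vanishes outside $\{u_n>u\}$, which is contained in $\{u_n>w_n\}$. Hence
\[
\|(f(u)-f(u_n))^+\|_1\le j_n+\|(f(u_n)-f(u))^+\|_1.
\]
Together with \eqref{eq3.4}, this shows that $\lambda$ is stable.
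\end{proof}

The next lemma will be used to verify (J).

\begin{lemma}
\label{lm3.3}
Let $0\in D$ and $U:=G_D(\cdot,0)$. Suppose that there are a constant $c\ge0$ and functions $h_n\ge0$ with $\|h_n\|_1\to0$ such that, for large $n$,
\[
G_D\rho_n\le U+c+G_Dh_n\quad\text{everywhere in }D.
\]
Then {\rm(J)} holds.
\end{lemma}

\begin{proof}
Since $J_\delta$ is non-increasing in $\delta$, we may assume that $\overline B(0,\delta)\subset D$. Put $l:=1+\max_{S(0,\delta/2)}U$. Given $\phi$ as in the definition of $J_\delta$, define
\[
\hat\phi:=\min\{\phi+l,U\}\ \text{ in }B(0,\delta/2),\qquad\hat\phi:=U\ \text{ in }D\setminus B(0,\delta/2).
\]
Then $\hat\phi=U$ near $S(0,\delta/2)$, so $\hat\phi$ is continuous and superharmonic in $D$, and $0\le\hat\phi\le l+1$. As $\hat\phi=U$ near $\partial D$, we have $\hat\phi=G_D\nu$ for a probability measure $\nu$. Also, $\hat\phi=\phi+l$ on $\{U>l+1\}$, a neighbourhood of $0$ that does not depend on $\phi$. Hence, for small $r>0$ and all large $n$, independently of $\phi$,
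\begin{align*}
\int\phi\rho_n-\phi(0)&=\int_D(G_D\rho_n-U)\,d\nu\\
&\le c\,\nu(B(0,r))+(l+1)\|h_n\|_1+\sup_{D\setminus B(0,r)}|G_D\rho_n-U|.
\end{align*}
The last two terms tend to $0$ as $n\to\infty$. Since $\int U\,d\nu=\hat\phi(0)\le l+1$, the first term is at most $c(l+1)/\inf_{B(0,r)}U$. Take the supremum over $\phi$, let $n\to\infty$, and then let $r\to0$.
\end{proof}

\subsection{Spherical means of potentials}

Recall that $R=2+\operatorname{diam}D$. We use the fundamental solution
\[
\Gamma(x):=\frac1{\kappa_d}\int_{|x|}^Rt^{1-d}\,dt,
\]
which is positive in $B(0,R)$ and satisfies $G_D(x,y)\le\Gamma(x-y)$ for $x,y\in D$. For $\mu\in\MM_b^+(D)$, the function $U^\mu:=\Gamma\ast\mu$ is superharmonic in $\BR^d$. It is non-negative within distance $2$ of $D$ and non-positive at distance at least $R$ from $D$. By Newton's theorem, the function $m_\mu$ of \eqref{eq1.4} satisfies
\[
m_\mu(y,r)=\fint_{S(y,r)}U^\mu,\qquad y\in D,\quad0<r\le1.
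\]
It is continuous and non-increasing in $r$, and $m_\mu(y,r)\to U^\mu(y)$ as $r\to0$. If $\mu\neq0$, it is bounded below by a positive constant.

\begin{lemma}
\label{lm3.4}
Let $\mu\in\MM_b^+(D)$, $y\in D$ and $0<r\le1$.
\begin{enumerate}[\rm(i)]
\item For $0<\beta<1$ we have $m_\mu(y,\beta r)\le A(\beta)\,m_\mu(y,r)$, where $A(\beta)$ depends only on $d$ and $\beta$, and $A(\beta)\to1$ as $\beta\to1$.
\item For $0<\gamma<1$ there is an integer $N=N(d,\gamma)\ge1$ such that
\[
U^\mu\ge(1-\gamma)\,m_\mu(y,2^Nr)\quad\text{on }S(y,r),\quad\text{provided that }2^Nr\le1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq1.4},
\begin{gather*}
\kappa_d\big(m_\mu(y,\beta r)-m_\mu(y,r)\big)\le\frac{\mu(B(y,r))}{r^{d-2}}\int_\beta^1t^{1-d}\,dt,\\
\kappa_d\,m_\mu(y,r)\ge\frac{\mu(B(y,r))}{r^{d-2}}\int_1^2t^{1-d}\,dt.
\end{gather*}
This gives (i). In $B(y,2^Nr)$, the function $U^\mu$ dominates the Poisson integral of its boundary values, which are non-negative. On $S(y,r)$, the Poisson kernel relative to normalized surface measure is at least $(1-2^{-N})(1+2^{-N})^{1-d}$. This gives (ii).
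\end{proof}

\begin{lemma}
\label{lm3.5}
Let $\mu,\nu\in\MM_b^+(D)$, and let $a$ be the density of the $\mu$-absolutely continuous part of $\nu$. Then $m_\nu(y,r)/m_\mu(y,r)\to a(y)$ as $r\to0$ for $\mu$-a.e.\ $y\in\{U^\mu=\infty\}$.
\end{lemma}

\begin{proof}
By the Besicovitch differentiation theorem, $\nu(B(y,t))/\mu(B(y,t))\to a(y)$ as $t\to0$ for $\mu$-a.e.\ $y$. If $U^\mu(y)=\infty$, the integral defining $m_\mu(y,r)$ diverges as $r\to0$, and the claim follows.
\end{proof}

For $t>0$ put
\[
r_\mu(y,t):=\sup\{r\in(0,1]:m_\mu(y,r)>t\},\qquad\sup\emptyset:=0.
\]
The following is the main estimate of the paper.

\begin{proposition}
\label{pr3.6}
For every $b\in(1,2]$ there is $C=C(d,R,b)$ such that, for all $\mu\in\MM_b^+(D)$ and $t>0$,
\begin{equation}
\label{eq3.5}
\int_{\BR^d}(U^\mu-bt)^+\,dx\le C\int_Dr_\mu(y,t)^2\,\mu(dy).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1}. For $0<\delta<1$, let $\chi_\delta$ be a smooth radial probability density supported in $B(0,\delta)$, and put $V_\delta:=\chi_\delta\ast U^\mu$. By superharmonicity, $V_\delta\le U^\mu$. Let $T>bt$ be a regular value of $V_\delta$, and let $O:=\{V_\delta>T\}$. This is a smooth open subset of a ball of radius $2R$, and $U^\mu>bt$ on $O$. Let $\psi$ solve $-\Delta\psi=1$ in $O$ with $\psi=0$ on $\partial O$, and extend $\psi$ by zero. Then $0\le\psi\le R^2$, and Green's formula gives
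\begin{equation}
\label{eq3.6}
\int_{\BR^d}(V_\delta-T)^+\,dx=\int_O\psi\,(\chi_\delta\ast\mu)\,dx\le\int_D\max_{\overline B(y,\delta)}\psi\ \mu(dy).
\end{equation}
We shall prove that, for $y\in D$ and $0<r\le1$,
\begin{equation}
\label{eq3.7}
m_\mu(y,r)\le t\quad\Longrightarrow\quad\max_{\overline B(y,r)}\psi\le C(d,R,b)\,r^2.
\end{equation}
Assume this for the moment. Put $r:=\max\{\delta,r_\mu(y,t)\}$. If $r<1$, then $m_\mu(y,r)\le t$ and \eqref{eq3.7} applies. If $r=1$, we use $\psi\le R^2$. So the right-hand side of \eqref{eq3.6} is at most $C\int\max\{\delta,r_\mu(y,t)\}^2\mu(dy)$. Let $T\downarrow bt$ through regular values, as Sard's theorem permits. Then let $\delta\to0$ and use Fatou's lemma to obtain \eqref{eq3.5}.

\emph{Step 2}. Fix $y$ and $r$ with $m_\mu(y,r)\le t$. Let $r_j:=2^jr$ for $0\le j\le\ell$, where $\ell$ is determined by $1/2<r_\ell\le1$. Put $m_j:=m_\mu(y,r_j)$, so that $t\ge m_0\ge\dots\ge m_\ell\ge0$. Let $\omega_j$ be the proportion of $S(y,r_j)$ that is covered by $O$. We show that $\omega_j$ is small for all but boundedly many $j$.

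Take $\gamma:=2^{-d-4}(b-1)$, and let $N$ be as in Lemma \ref{lm3.4}(ii). For $1\le j\le\ell-N$, the function $U^\mu-(1-\gamma)m_{j+N}$ is non-negative on $S(y,r_j)$ and exceeds $(b-1)t$ on $O$. Averaging over the sphere, we get
\begin{equation}
\label{eq3.8}
(b-1)\,t\,\omega_j\le m_j-m_{j+N}+\gamma t.
\end{equation}
Let $Q$ be the set of $j\in\{1,\dots,\ell-N\}$ for which $m_j-m_{j+N}\le\gamma t$. By \eqref{eq3.8},
\begin{equation}
\label{eq3.9}
\omega_j\le2^{-d-3},\qquad j\in Q.
\end{equation}
Since $\sum_{j=1}^{\ell-N}(m_j-m_{j+N})\le Nt$, at most $N+N/\gamma$ of the indices $1,\dots,\ell$ lie outside $Q$.

\emph{Step 3}. Put $P_j:=\max_{\overline B(y,r_j)}\psi$. The function $\psi+|\cdot-y|^2/(2d)$ is subharmonic in $\BR^d$. On $\overline B(y,r_{j-1})$, the Poisson kernel of $B(y,r_j)$ relative to normalized surface measure is at most $2^d$. Since $\psi=0$ outside $O$,
\[
P_{j-1}\le2^d\fint_{S(y,r_j)}\psi+r_j^2\le2^d\omega_jP_j+r_j^2,\qquad1\le j\le\ell.
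\]
Let $p_j:=\max\{8,P_j/r_j^2\}$. For $j\in Q$, \eqref{eq3.9} gives $P_{j-1}/r_{j-1}^2\le p_j/2+4\le p_j$, so $p_{j-1}\le p_j$. For $j\notin Q$, the trivial bound $P_{j-1}\le P_j$ gives $p_{j-1}\le4p_j$. Finally, $p_\ell\le4R^2$. Hence $p_0\le4^{1+N+N/\gamma}R^2$, which is \eqref{eq3.7}.
\end{proof}

\subsection{Autonomous nonlinearities}

In this subsection $f=-g$, $g(0)=0$, and $\mu\in\MM_b^+(D)$ is non-zero. The function $I_\mu(y,s)$ of \eqref{eq1.4} is Borel in $y$ and non-decreasing in $s\ge0$, so $\theta^g_\mu$ is Borel. If $U^\mu(y)<\infty$, then $m_\mu(y,\cdot)$ is bounded and $\theta^g_\mu(y)=1$.

\begin{proposition}
\label{pr3.7}
If $\mu\in\GG(f)$, then $\theta^g_\mu=1$ $\mu$-a.e.
\end{proposition}

\begin{proof}
Let $u:=u[\mu]\ge0$ and $h:=g(u)\ge0$, and identify $h$ with the measure $h\,dx$. Then
\begin{equation}
\label{eq3.10}
u=U^\mu-U^h+k\quad\text{a.e.\ in }D,
\end{equation}
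where $k$ is harmonic in $D$. By Tonelli's theorem,
\[
\int_D\int_D\Gamma(x-y)\frac{h(x)}{U^\mu(x)}\,dx\,\mu(dy)=\int_Dh<\infty.
\]
Since $\Gamma(x)\ge c|x|^{2-d}$ for $|x|\le1$, with $c>0$, it follows that for $\mu$-a.e.\ $y$ and small $r_0=r_0(y)>0$,
\begin{equation}
\label{eq3.11}
\int_0^{r_0}\Big(\fint_{S(y,r)}\frac h{U^\mu}\Big)\,r\,dr<\infty.
\end{equation}
The set $\{U^\mu=\infty\}$ has Lebesgue measure zero. So Lemma \ref{lm3.5} shows that, for $\mu$-a.e.\ $y$ in this set,
\begin{equation}
\label{eq3.12}
m_h(y,r)/m_\mu(y,r)\to0\quad\text{as }r\to0.
\end{equation}
It suffices to prove that $I_\mu(y,s)<\infty$ for $0<s<1$ whenever $U^\mu(y)=\infty$ and \eqref{eq3.11}, \eqref{eq3.12} hold.

Put $\gamma:=(1-s)/3$, take $N$ from Lemma \ref{lm3.4}(ii), and write $M(r):=m_\mu(y,2^Nr)$. Then $M(r)\to\infty$ as $r\to0$. By Lemma \ref{lm3.4}(i), $m_\mu(y,r)\le AM(r)$ with $A:=A(2^{-N})$. By Markov's inequality, both $U^\mu\le4m_\mu(y,r)$ and $U^h\le4m_h(y,r)$ hold on at least half of $S(y,r)$. For small $r$ we therefore have, on this part of the sphere,
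\[
(1-\gamma)M(r)\le U^\mu\le4AM(r),\qquad U^h\le\gamma M(r),\qquad|k|\le\gamma M(r).
\]
By \eqref{eq3.10}, for a.e.\ small $r$ we get $u\ge sM(r)$ a.e.\ on the same part. Hence
\[
\fint_{S(y,r)}\frac h{U^\mu}\ge\frac{g(sM(r))}{8A\,M(r)}.
\]
Inserting this into \eqref{eq3.11} and changing variables gives $I_\mu(y,s)<\infty$.
\end{proof}

\begin{proposition}
\label{pr3.8}
Let $0<s<s'$, let $E\subset D$ be a Borel set on which $I_\mu(\cdot,s')$ is bounded, and put $\nu:=\mathbf 1_E\,\mu$. Then the functions $g(s\,\rho\ast U^\nu)$, where $\rho$ ranges over all probability measures on $\overline B(0,1)$, are uniformly integrable on $D$.
\end{proposition}

\begin{proof}
Choose $b\in(1,2]$ with $sb^3\le s'$, and then $\beta\in(0,1)$ with $A(\beta)\le b$. Put $t_j:=b^j$, and fix $j_0$ such that $t_{j_0}\ge\sup_{y\in D}m_\mu(y,1)$.

Let $y\in D$, $j\ge j_0$ and $r_j:=r_\mu(y,t_j)$. If $r_j>0$, then $m_\mu(y,r_j)=t_j$. So $m_\mu(y,\beta r_j)\le t_{j+1}$ by Lemma \ref{lm3.4}(i), and hence $r_{j+1}\le\beta r_j$. For $r_{j+1}<r<r_j$ we have $t_j<m_\mu(y,r)\le t_{j+1}$. Therefore
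\[
\int_{r_{j+1}}^{r_j}\frac{g(s'm_\mu(y,r))}{m_\mu(y,r)}\,r\,dr\ge\frac{1-\beta^2}{2b}\,\frac{g(s't_j)}{t_j}\,r_j^2,
\]
and this is trivially true also when $r_j=0$. Summing over $j$ and integrating over $E$, we obtain
\begin{equation}
\label{eq3.13}
\sum_{j\ge j_0}g(s't_j)\,\Lambda_j<\infty,\qquad\text{where}\quad\Lambda_j:=\frac1{t_j}\int_Er_\mu(y,t_j)^2\,\mu(dy).
\end{equation}

Let $W:=\rho\ast U^\nu$, which is non-negative on $D$. By Jensen's inequality, Proposition \ref{pr3.6} and the bound $r_\nu\le r_\mu$,
\[
(t_{j+2}-t_{j+1})\,|\{W>t_{j+2}\}|\le\int_{\BR^d}(W-t_{j+1})^+\le\int_{\BR^d}(U^\nu-bt_j)^+\le Ct_j\Lambda_j.
\]
Thus $|\{W>t_{j+2}\}|\le C'\Lambda_j$, with $C'$ independent of $j$ and $\rho$. For $k\ge j_0$ it follows that
\[
\int_{D\cap\{W>t_{k+2}\}}g(sW)\le\sum_{j\ge k}g(st_{j+3})\,|\{W>t_{j+2}\}|\le C'\sum_{j\ge k}g(s't_j)\Lambda_j.
\]
By \eqref{eq3.13}, the right-hand side tends to $0$ as $k\to\infty$. On the rest of $D$ we have $0\le g(sW)\le g(st_{k+2})$. This proves uniform integrability.
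\end{proof}

\section{Main results}
\label{sec4}

\begin{theorem}
\label{th4.1}
Let $f=-g$, where $g:\BR\to\BR$ is continuous and non-decreasing. A non-zero measure $\mu\in\MM_b^+(D)$ is good if and only if $\theta^g_\mu=1$ $\mu$-a.e. Moreover, for every $\mu\in\MM_b(D)$,
\[
\Pi_f(\mu)=\theta^g_{\mu^+}\,\mu^+-\theta^{\tilde g}_{\mu^-}\,\mu^-,
\]
where a term is omitted if the corresponding measure is zero. In particular, \eqref{eq1.5} holds.
\end{theorem}

\begin{proof}
Adding a constant to $g$ changes neither $\GG(f)$ nor $\theta^g_\mu$, so we may assume that $g(0)=0$. Let $\mu\ge0$ be non-zero.

\emph{Step 1}. If $\mu$ is good, then $\theta^g_\mu=1$ $\mu$-a.e.\ by Proposition \ref{pr3.7}. Conversely, suppose that $\theta^g_\mu=1$ $\mu$-a.e. For $0<s<s'<1$ and $L>0$, put
\begin{equation}
\label{eq4.1}
\nu:=\mathbf 1_{\{I_\mu(\cdot,s')\le L\}}\,\mu.
\end{equation}
We have $0\le G_D(s\nu)\le sU^\nu$. By Proposition \ref{pr3.8}, with $\rho$ the unit mass at $0$, the function $g(G_D(s\nu))$ is integrable. So $s\nu$ is good by Lemma \ref{lm2.3}(ii). Since $I_\mu(\cdot,s')<\infty$ $\mu$-a.e., the measures $s\nu$ come arbitrarily close to $\mu$ in total variation: take $s$ near $1$ and then $L$ large. By Lemma \ref{lm2.3}(i), $\mu$ is good.

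\emph{Step 2}. Let $a:D\to[0,1]$ be Borel, and suppose that $\lambda:=a\mu\ne0$. We claim that, for $\lambda$-a.e.\ $y$,
\begin{equation}
\label{eq4.2}
\theta^g_\lambda(y)=1\quad\Longleftrightarrow\quad a(y)\le\theta^g_\mu(y).
\end{equation}
If $U^\mu(y)<\infty$, both sides are true. For $\lambda$-a.e.\ other $y$, Lemma \ref{lm3.5} gives $m_\lambda(y,r)/m_\mu(y,r)\to a(y)>0$. Hence, for $0<s_1<s<s_2$,
\[
I_\mu(y,s_2a(y))<\infty\ \Longrightarrow\ I_\lambda(y,s)<\infty\ \Longrightarrow\ I_\mu(y,s_1a(y))<\infty,
\]
and \eqref{eq4.2} follows. By Step 1, $a\mu$ is good if and only if $a\le\theta^g_\mu$ $\mu$-a.e. Thus $\Pi_f(\mu)=\theta^g_\mu\,\mu$ by Lemma \ref{lm2.4}. The formula for signed measures follows from \eqref{eq2.3}.
\end{proof}

We can now answer the question of Brezis, Marcus and Ponce.

\begin{theorem}
\label{th4.2}
Let $f=-g$, where $g:\BR\to\BR$ is continuous and non-decreasing. For every sequence of mollifiers $(\rho_n)$ and every $\mu\in\MM_b(D)$, the solutions $u_n$ of \eqref{eq1.2} satisfy \eqref{eq1.3}.
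\end{theorem}

\begin{proof}
By Proposition \ref{pr3.1} and the symmetry between $f$ and $\tilde f$, it is enough to show that every non-zero good measure $\mu\ge0$ is stable. By Theorem \ref{th4.1} and its proof, such a measure is a limit in total variation of good measures $s\nu$, with $\nu$ as in \eqref{eq4.1}. So it suffices to show that each $s\nu$ is stable.

Put $v_n:=u[s\rho_n\ast\nu]$ and $W_n:=\rho_n\ast U^\nu$. The function
\[
z:=v_n-G_D\big(s\rho_n\ast\nu+|g(0)|\big)=G_D\big(-g(v_n)-|g(0)|\big)
\]
satisfies $z\le v_n$, so $g(v_n)+|g(0)|\ge0$ on $\{z\ge0\}$. By Proposition \ref{pr2.2}(ii), $z\le0$. Furthermore, $G_D(\rho_n\ast\nu)\le W_n$ in $D$, because $G_D(x,y)\le\Gamma(x-y)$ and $\Gamma\ge0$ on $B(0,R)$. Fix $s''\in(s,s')$. With constants $c,c'$ independent of $n$, we obtain
\[
u[0]\le v_n\le sW_n+c\le\max\{s''W_n,c'\}.
\]
By Proposition \ref{pr3.8}, applied to $g-g(0)$, the sequence $(g(s''W_n))$ is uniformly integrable. Hence so is $(g(v_n))$, and $s\nu$ is stable.
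\end{proof}

\begin{theorem}
\label{th4.3}
Let $(\rho_n)$ be a sequence of mollifiers.
\begin{enumerate}[\rm(i)]
\item If {\rm(J)} holds, then \eqref{eq1.3} holds for every $f$ satisfying {\rm(H)} and every $\mu\in\MM_b(D)$.
\item If {\rm(J)} fails and $\mu$ is the unit mass at a point of $D$, then there is $f$ satisfying {\rm(H)} and {\rm(B)}, with $-f(x,\cdot)$ convex, such that $\mu\in\GG(f)$ but $(u_n)$ does not converge to $u^\pi=u[\mu]$ in $L^1(D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), apply Proposition \ref{pr3.2} to $f$ and to $\tilde f$, and then use Proposition \ref{pr3.1}.

For (ii), we may assume that the point is $0$. Let $U:=G_D(\cdot,0)$, and for $x\ne0$ put
\[
w(x):=\sum_{n:\ \ep_n>|x|}\|\rho_n\|_\infty,\qquad f(x,t):=-w(x)\,(t-U(x))^+.
\]
The function $w$ is bounded outside each neighbourhood of $0$, and $w\ge\rho_n$ a.e.\ for all $n$. Since $U(x)\to\infty$ as $x\to0$, the function $f$ is bounded on $D\times(-\infty,T]$ for every $T$. Thus (H) and (B) hold. Moreover $f(U)=0$, so $\mu$ is good and $u[\mu]=U$.

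We have $0\le u_n\le G_D\rho_n$. Hence $h_n:=-f(u_n)\ge0$ is bounded, and $u_n=G_D(\rho_n-h_n)$ is continuous on $\overline D$ and vanishes on $\partial D$. The open set $\{u_n>U+1\}$ is relatively compact in $D\setminus\{0\}$, and on it
\[
-\Delta(u_n-U)=\rho_n-w\,(u_n-U)\le0.
\]
By the maximum principle this set is empty. Consequently
\begin{equation}
\label{eq4.3}
h_n\le w,\qquad G_D\rho_n=u_n+G_Dh_n\le U+1+G_Dh_n.
\end{equation}
Suppose that $u_n\to U$ in $L^1(D)$. Then
\[
\int_Dh_n\,G_D1=\int_D(G_D\rho_n-u_n)\to0.
\]
The function $G_D1$ is positive and continuous in $D$, and by \eqref{eq4.3} the functions $h_n$ are uniformly bounded near $\partial D$. It follows that $\|h_n\|_1\to0$. Now \eqref{eq4.3} and Lemma \ref{lm3.3} imply (J), a contradiction.
\end{proof}

\begin{example}
\label{ex4.4}
We examine (J) in three cases. Since (J) does not involve $D$, we may assume that $0\in D$ when applying Lemma \ref{lm3.3}. For $z$ near $0$, the function $G_D(x,z)-\Gamma(x-z)$ is bounded uniformly in $x\in D$. So (J) holds whenever $\Gamma\ast\rho_n-\Gamma$ is bounded above uniformly in $n$.

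(a) If $\rho_n$ is radial, then $J_\delta(\rho_n)=0$ for $\ep_n<\delta$, by the mean value inequality. Thus Theorem \ref{th4.3}(i) contains the main theorem of \cite{K}, without assumption (UI).

(b) Let $d=2$ and $\rho_n\le C\ep_n^{-2}$. The integral $\int\log(|x|/|x-z|)\,\rho_n(z)\,dz$ is at most $\log2$ for $|x|\ge2\ep_n$. For $|x|<2\ep_n$ it is at most
\[
C\ep_n^{-2}\int_{|z|<2\ep_n}\log(2\ep_n/|z|)\,dz,
\]
which does not depend on $n$. So (J) holds. This covers all mollifiers $n^2\rho(nx)$.

(c) Let $d\ge3$ and $\rho_n(x)=n^d\rho(nx)$. Then (J) holds if and only if
\begin{equation}
\label{eq4.4}
\int|x-z|^{2-d}\rho(z)\,dz\le|x|^{2-d}\quad\text{for all }x\neq0.
\end{equation}
Indeed, \eqref{eq4.4} gives $\Gamma\ast\rho_n\le\Gamma$ by scaling. Conversely, test (J) with $\phi(z)=\min\{1,k^{-1}|x-nz|^{2-d}\}$, let $n\to\infty$, multiply by $k$, and let $k\to\infty$. Expanding \eqref{eq4.4} for large $|x|$ shows that it fails, for instance, whenever $\int z\rho(z)\,dz\ne0$. So Theorem \ref{th4.2} does not extend to non-autonomous $f$, even for smooth mollifiers of this standard form.
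\end{example}

\begin{example}
\label{ex4.5}
Let $\mu\ge0$ be non-zero, and let $g(t)=\exp(t^\alpha)-1$ for $t\ge0$, where $\alpha>0$. Then
\begin{equation}
\label{eq4.5}
\mu^*=\min\Big\{1,\frac{2^{1/\alpha}}{\Theta_\alpha}\Big\}\,\mu,\qquad\text{where}\quad\Theta_\alpha(y):=\limsup_{r\to0}\frac{m_\mu(y,r)}{(\log(1/r))^{1/\alpha}}\in[0,\infty].
\end{equation}
To see this, let $s>0$ and write $m(r):=m_\mu(y,r)$. If $(s\Theta_\alpha(y))^\alpha<2$, then $g(sm(r))\le r^{\eta-2}$ for some $\eta>0$ and all small $r$, so $I_\mu(y,s)<\infty$. If $(s\Theta_\alpha(y))^\alpha>2$, choose $s_1<s$ with the same property. For small $r$ we have $g(sm(r))/m(r)\ge\exp((s_1m(r))^\alpha)$. The right-hand side is non-increasing in $r$, and it is at least $r_k^{-2}$ at some points $r_k\to0$. So the integral over $(0,r_k)$ in \eqref{eq1.4} is at least $1/2$ for all large $k$, and $I_\mu(y,s)=\infty$. Now \eqref{eq4.5} follows from Theorem \ref{th4.1}.

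For $g(t)=e^t-1$ the formula takes a geometric form. Let $v_{d-2}$ be the volume of the unit ball of $\BR^{d-2}$, with $v_0=1$. Since $\kappa_d=2\pi v_{d-2}$,
\[
\mu^*=\min\Big\{1,\frac{4\pi}{\overline\Theta}\Big\}\,\mu,\qquad\text{where}\quad\overline\Theta(y):=\limsup_{r\to0}\frac1{\log(1/r)}\int_r^1\frac{\mu(B(y,t))}{v_{d-2}\,t^{d-2}}\,\frac{dt}t.
\]
The quantity $\overline\Theta$ is the upper $(d-2)$-dimensional average density of $\mu$, in the sense of Bedford and Fisher \cite{BF}. Thus $\mu$ is good if and only if $\overline\Theta\le4\pi$ $\mu$-a.e. For $d=2$ we have $\overline\Theta(y)=\mu(\{y\})$, and this is the condition of V\'azquez \cite{Va}. For $d\ge3$ it replaces the sufficient condition $\mu\le4\pi\mathcal H^{d-2}$ of \cite{BLOP} by a necessary and sufficient one.
\end{example}

\end{document}
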